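# Irreducible monodromy matrices for $sl(n)$ trigonometric $R$-matrices at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the algebra of monodromy matrices for the $sl(n)$ trigonometric $R$-matrix at a root of unity of arbitrary order. Its irreducible polynomial representations with invertible extreme coefficients are classified without any genericity assumption. They correspond to choices of $N$-th roots of the zeros of the invariant factors of the averaged monodromy matrix. We find exactly when such a representation has maximal dimension and when it occurs in a tensor product of $L$-operators. All dimensions are reduced to those of a single $L$-operator of larger size.

## Introduction

The basic relation of the quantum inverse scattering method,
$$R(u/w)\,T_1(u)\,T_2(w)=T_2(w)\,T_1(u)\,R(u/w),$$
defines a bialgebra, the algebra of monodromy matrices. For the $sl(n)$ trigonometric $R$-matrix with parameter $\omega$ it is a close relative of $U_q(\widehat{gl}(n))$, $q^2=\omega$. Lattice models are given by its finite-dimensional representations in which $T(u)$ is a polynomial, say of degree $M$. The irreducible ones of degree 1 are called $L$-operators.

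If $\omega$ is a primitive $N$-th root of unity, the products $\prod_kT_{ij}(u\omega^k)$ are central. So an irreducible representation determines a numerical matrix polynomial $\mathcal T(v)$, $v=u^N$. Tarasov [1], following his work on $sl(2)$ [2], treated those $\mathcal T$ whose principal minors have simple zeros not shared with certain adjacent minors. He proved that the central data then determine a unique irreducible representation, that its dimension is $N^{n(n-1)M/2}$, and that generically it is a tensor product of $L$-operators.

Beck and Kac [3] studied quantum loop algebras at odd roots of unity. They found which central characters occur in finite-dimensional representations, classified the diagonal representations by highest weights, and used the constancy of representation theory along symplectic leaves. They left the complete classification open, even for $sl(2)$.

More is known for $M=1$, which is the case of the De Concini–Kac quantum group [4]. Under restrictions on $N$, the representations of maximal dimension were located by Brown and Goodearl [5], the divisibility of dimensions conjectured in [6] was proved by Sevostyanov [7], and Lusztig's multiplicity formula was proved by Tanisaki [8]. In characteristic $p$ there are parallel classifications for $gl(n)$ [9], and results on restricted Yangians and finite $W$-algebras [10].

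Here we classify the irreducible representations for all $n,M,N$ and all $\mathcal T$ with invertible extreme coefficients. The genericity assumptions in both theorems of [1] are replaced by necessary and sufficient conditions. The classification covers every finite-dimensional irreducible representation of the quantum loop algebra of $gl(n)$ in its $R$-matrix form. From [1] we use the identities for quantum minors and the existence of generic representations.

The main step is that the coproduct becomes an isomorphism on central fibres when the two factors have coprime determinants. Its proof adapts the theory of spectral divisors [11]; for Yangians, irreducibility of tensor products with separated spectra is familiar [12]. Tensoring with generic representations then reduces any $\mathcal T$ to a diagonal matrix. The role of invariant factors is suggested by Shapiro's description of symplectic leaves for the rational $r$-matrix [13]. The passage from degree $M$ to size $nM$ is suggested by the relation between Yangians and $W$-algebras [14].

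Section 1 contains the definitions and results. The classification is proved in sections 2 and 3. Section 4 treats maximal dimension and tensor products, and section 5 the reduction to one $L$-operator. Technical proofs are collected in sections 6 and 7, which do not depend on sections 2–5. Section 8 concerns the quantum loop algebra.

## 1. The algebra of monodromy matrices

Fix $n\ge2$, a primitive $N$-th root of unity $\omega$ with $N\ge2$, and integers $\epsilon_{ij}$ with $\epsilon_{ij}+\epsilon_{ji}=1+\delta_{ij}$. Put $\omega_{ij}=\omega^{\epsilon_{ij}}$. Let $\theta_{ij}=1$ for $i<j$ and $\theta_{ij}=0$ otherwise. The nonzero entries of the $R$-matrix are
$$R^{ii}_{ii}(u)=1-u\omega,\qquad R^{ij}_{ij}(u)=\omega_{ij}(1-u),\qquad R^{ij}_{ji}(u)=u^{\theta_{ij}}(1-\omega),\qquad i\ne j .$$
With $x_{ij}=u^{\theta_{ij}}w^{1-\theta_{ij}}$ the basic relation reads
$$\begin{aligned}(w-u)&\bigl(\omega_{ij}T_{ia}(u)T_{jb}(w)-\omega_{ab}T_{jb}(w)T_{ia}(u)\bigr)\\&=(1-\omega)\bigl(x_{ba}T_{ja}(w)T_{ib}(u)-x_{ij}T_{ja}(u)T_{ib}(w)\bigr).\end{aligned}\tag{1.1}$$
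In particular the coefficients of any one entry commute with each other.

**Definition 1.1.** A matrix polynomial $T(u)=T^0+\dots+T^\infty(-u)^M$ is *admissible* if $T^0$ is lower triangular, $T^\infty$ is upper triangular, and both have invertible diagonal entries. Put
$$K_i=T^\infty_{ii}(T^0_{ii})^{-1},\qquad z_i=T^0_{ii}\prod_lK_l^{\epsilon_{li}} .$$
The polynomial is *normalized* if all $z_i=1$. For $M\ge1$, $\mathcal A_M$ is the algebra generated by the coefficients of a normalized admissible $T(u)$ of degree $M$ and by the $K_i^{-1}$, subject to (1.1).

The extreme coefficients of (1.1) give
$$T^0_{ii}T_{jb}(w)=\omega^{\epsilon_{ji}-\epsilon_{bi}}T_{jb}(w)T^0_{ii},\qquad K_iT_{jb}(w)=\omega^{\delta_{ib}-\delta_{ij}}T_{jb}(w)K_i .$$
So the $z_i$ are central. Multiplying $T(u)$ by a constant diagonal matrix preserves (1.1) and rescales the $z_i$ arbitrarily. Hence normalization is no restriction on irreducible representations.

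The algebra of [1] has additional generators $H_i$. In an irreducible admissible representation they are scalar multiples of the $K_i$. Conversely, one can put $H_i=K_i$ for $i<n$ and $H_n=(K_1\cdots K_{n-1})^{-1}$, so the identities of [1] hold in $\mathcal A_M$.

The coproduct $\Delta T_{ij}=\sum_kT_{ik}\otimes T_{kj}$ maps $\mathcal A_{M+M'}$ to $\mathcal A_M\otimes\mathcal A_{M'}$. The algebra $\mathcal A_M$ is graded by weights, $T_{ij}$ having weight $e_i-e_j\in\mathbb Z^n$.

The *average* of a commuting family $P(u)$ is $\langle P\rangle(u^N)=\prod_{k=1}^NP(u\omega^k)$. Matrices are averaged entrywise. For a matrix $\mathcal T$ with commuting entries, $A_k^{\mathcal T}$ is the minor on the first $k$ rows and columns, and $B_k^{\mathcal T}$ is obtained from it by replacing column $k$ by column $k+1$. Let $\hat A_k(u),\hat B_k(u)$ be the corresponding quantum minors of $T(u)$. Put
$$t_i(u)=(T_{ii}^0)^{-1}T_{ii}(u\omega^i),\qquad Q(u)=\hat A_n(0)^{-1}\hat A_n(u\omega^n),$$
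where $\hat A_k(0)=T^0_{11}\cdots T^0_{kk}$.

**Lemma 1.1** ([1], Lemmas 1.1, 1.2, 1.4, 1.5, 2.1, 6.1 and Eqs. (2.2), (2.4), (7.1)).

(a) *The coefficients of $\langle T_{ij}\rangle$ and $Q$ are central. Moreover $\Delta\langle T_{ij}\rangle=\sum_k\langle T_{ik}\rangle\otimes\langle T_{kj}\rangle$ and $\Delta Q=Q\otimes Q$.*

(b) *$\langle\hat A_k\rangle=A_k^{\langle T\rangle}$ and $\langle\hat B_k\rangle=\pm B_k^{\langle T\rangle}$.*

(c) *The upper left $k\times k$ block of $T(u)$ satisfies $T^{(k)}(u)C^{(k)}(u)=\hat A_k(u)I$ for a matrix polynomial $C^{(k)}$. Here $C^{(k)}_{ij}$ has the weight of $T_{ij}$, and $C^{(k)}_{kk}(u)=\hat A_{k-1}(u\omega^{-1})$.*

(d) *Multiplying $\hat A_k,\hat B_k$ by suitable monomials in the $K_l^{\pm1}$ gives $A_k,B_k$ such that $[A_j(u),A_k(w)]=0$, $[A_j(u),B_k(w)]=0$ for $j\neq k$, and*
$$(u-w)A_k(u)B_k(w)=(u-w\omega)B_k(w)A_k(u)-w(1-\omega)B_k(u)A_k(w).$$

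Let $\mathcal L_M$ be the vector space of numerical matrix polynomials $\mathcal T^0+\dots+\mathcal T^\infty(-v)^M$ with $\mathcal T^0$ lower and $\mathcal T^\infty$ upper triangular. Let $\Omega_M\subset\mathcal L_M$ consist of the normalized admissible ones. Then $\Omega_M\cong(\mathbb C^\times)^n\times\mathbb C^{n^2M-n}$ and $\Omega_M\Omega_{M'}\subset\Omega_{M+M'}$. Multiplying by constant diagonal matrices identifies $(\mathbb C^\times)^n\times\Omega_M$ with an open subset of $\mathcal L_M$.

For $\mathcal T\in\Omega_M$ put $|\mathcal T|=\det\mathcal T(v)/\det\mathcal T(0)$. The *invariant factors* $d_1,\dots,d_n$ are the diagonal entries of the Smith form of $\mathcal T$, with $d_{i+1}\mid d_i$ and $d_i(0)=1$.

**Definition 1.2.** A *lift* of a polynomial $d(v)$ with $d(0)=1$ is a polynomial $P(u)$ with $P(0)=1$ and $\langle P\rangle=d$. Let $X_M$ be the scheme of pairs $(\mathcal T,Q)$ with $\mathcal T\in\Omega_M$ and $Q$ a lift of $|\mathcal T|$.

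Since $\langle1-u/\alpha\rangle=1-v/\alpha^N$, a lift is an unordered choice of an $N$-th root of each zero of $d$.

By Lemma 1.1, $\mathcal A_M$ is an algebra over $\mathbb C[\Omega_M]$ and over $\mathbb C[X_M]$. Its fibres at $\mathcal T\in\Omega_M$ and $x\in X_M$ are denoted by $\mathcal A(\mathcal T)$ and $\mathcal A_x$. Their modules are said to lie *over* $\mathcal T$ and $x$. Every irreducible representation lies over one point of $X_M$. Put
$$D_M=N^{n(n-1)M/2}.$$

**Lemma 1.2** ([1], part of Theorem 1). *For $\mathcal T$ in a dense open subset of $\Omega_M$ and any lift $Q$ of $|\mathcal T|$, there is a representation of dimension $D_M$ over $(\mathcal T,Q)$.*

For $i\ne j$ let $\mathcal C_{ij}$ be the commutative algebra generated by the coefficients of $T_{ij}$. Let $\mathcal C_{ii}$ be generated by the coefficients of $t_i$ and by $K_i^{-1}$.

**Lemma 1.3.** *$\mathcal A_M=\mathcal R_n\cdots\mathcal R_1$, where $\mathcal R_i=\mathcal C_{i1}\cdots\mathcal C_{in}$. Each $\mathcal C_{ij}$ lies in the $\mathbb C[\Omega_M]$-span of $N^M$ of its monomials.*

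*Proof.* Let $S_{ij}$ be the span of the coefficients of $T_{ij}$. By (1.1),
$$\omega_{ij}\,xy-\omega_{ab}\,yx\in S_{ja}S_{ib}\qquad\text{for }x\in S_{ia},\ y\in S_{jb}.\tag{1.2}$$
Using this also with the roles of $x$ and $y$ exchanged, we get
$$S_{ia}S_{jb}\subset S_{jb}S_{ia}+S_{ja}S_{ib},\qquad S_{ia}S_{jb}\subset S_{jb}S_{ia}+S_{ib}S_{ja}.\tag{1.3}$$
The first inclusion sorts a monomial by rows. The second, with $i=j$, sorts each row by columns. The $K_l^{\pm1}$ can be moved freely.

Let $P=1+p_1u+\dots+p_Mu^M$ and give $p_r$ degree $r$. The nonconstant coefficients of $\langle P\rangle$ are homogeneous of degrees $N,2N,\dots,MN$, and they vanish together only at the origin. So $\mathbb C[p_1,\dots,p_M]$ is free of rank $N^M$ over them. The same argument applies to $P=p_1+\dots+p_Mu^{M-1}$ with all $p_r$ of degree 1. ∎

This also shows that $\mathbb C[X_M]$ is free of rank $N^{nM}$ over $\mathbb C[\Omega_M]$.

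**Lemma 1.4.** *$\mathcal A_M$ is free of rank $N^{n^2M}$ over $\mathbb C[\Omega_M]$. If $|\mathcal T|$ is squarefree, then $\mathcal A(\mathcal T)=\bigoplus_Q\operatorname{End}W(\mathcal T,Q)$, where $Q$ runs over the lifts of $|\mathcal T|$ and $W(\mathcal T,Q)$ is a module of dimension $D_M$ over $(\mathcal T,Q)$.*

*Proof.* In section 6. ∎

**Lemma 1.5.** *If $|\mathcal T_1|$ and $|\mathcal T_2|$ are coprime, the coproduct gives an isomorphism $\mathcal A(\mathcal T_1\mathcal T_2)\cong\mathcal A(\mathcal T_1)\otimes\mathcal A(\mathcal T_2)$.*

*Proof.* In section 7. ∎

**Theorem 1.** *Let $\mathcal T\in\Omega_M$ be arbitrary, with invariant factors $d_1,\dots,d_n$.*

1. *There is a bijection $\mathbf P\mapsto V(\mathcal T,\mathbf P)$ from the tuples $\mathbf P=(P_1,\dots,P_n)$, with $P_i$ a lift of $d_i$, onto the classes of irreducible representations over $\mathcal T$. On $V(\mathcal T,\mathbf P)$ one has $Q=P_1\cdots P_n$.*
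2. *The dimension of every finite-dimensional representation over $\mathcal T$ is divisible by $N^{\delta(\mathcal T)}$, where*
$$\delta(\mathcal T)=\tfrac12n(n-1)M-\sum_i(i-1)\deg d_i .$$

Thus the number of irreducible representations over $\mathcal T$ is $\prod_{a,i}\binom{N-1+\operatorname{ord}_ad_i}{N-1}$, where $a$ runs over the zeros of $|\mathcal T|$.

**Theorem 2.** *Irreducible representations of $\mathcal A_M$ have dimension at most $D_M$. For $x=(\mathcal T,Q)\in X_M$ the following are equivalent:*

(a) *for each zero $a$ of $|\mathcal T|$, either $\mathcal T(a)$ has corank 1, or $Q$ vanishes at only one $N$-th root of $a$;*

(b) *there is exactly one irreducible representation over $x$;*

(c) *there is an irreducible representation of dimension $D_M$ over $x$.*

**Theorem 3.** *Let $V$ be an irreducible representation over $\mathcal T\in\Omega_M$, and let $M=M_1+\dots+M_r$.*

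1. *$V$ is a subquotient of a tensor product of irreducible representations of degrees $M_1,\dots,M_r$ if and only if $\mathcal T=\mathcal T_1\cdots\mathcal T_r$ with $\mathcal T_k\in\Omega_{M_k}$.*
2. *Given such a factorization, $V$ is equivalent to such a tensor product if $\dim V=D_M$, or if the $|\mathcal T_k|$ are pairwise coprime.*
3. *A tensor product of irreducible representations of dimensions $D_{M_k}$ over $(\mathcal T_k,Q_k)\in X_{M_k}$ is irreducible if and only if $(\mathcal T_1\cdots\mathcal T_r,\,Q_1\cdots Q_r)$ satisfies condition* (a) *of Theorem 2.*

Let $\mathbf P^a$ be the tuple obtained from $\mathbf P$ by keeping only the factors $1-u/\alpha$ with $\alpha^N=a$. For matrices of size greater than $n$, extend $\epsilon$ by $\epsilon_{jj}=\epsilon_{ij}=1$ and $\epsilon_{ji}=0$ for $i<j$, $j>n$.

**Theorem 4.** *There are positive rational numbers $\rho(\mathbf P)$, independent of $\mathcal T$ and $M$, such that*
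$$\dim V(\mathcal T,\mathbf P)=D_M\prod_a\rho(\mathbf P^a),\qquad \rho(P_1,\dots,P_n,1)=\rho(P_1,\dots,P_n).$$
*Consequently, if $\mathcal K$ is a normalized admissible matrix of size $nM$ and degree 1 with invariant factors $d_1,\dots,d_n,1,\dots,1$, then*
$$\dim V(\mathcal T,\mathbf P)=N^{-n^2M(M-1)/2}\,\dim V\bigl(\mathcal K,(\mathbf P,1,\dots,1)\bigr).$$

Such a $\mathcal K$ always exists: normalize $I-vJ$ for a suitable upper triangular Jordan matrix $J$.

*Note.* The construction of the bijection in Theorem 1 involves auxiliary choices, and the theorems hold for all of them. We give no closed formula for $\rho$; Theorem 4 reduces it to the finite-type problem studied in [8]. Representations in which some $T^0_{ii}$ or $T^\infty_{ii}$ vanishes are not considered (Theorem 1 of [1] allows this for $i=n$).

## 2. The Proof of Theorem 1. Diagonal case

Assign to $T_{ij}$ the *height* $j-i$. For a module $U$ and $k<n$, let $U^{[k]}$ be the common kernel of the $T_{ab}(u)$ with $a\le k<b$. Vectors in $\bigcap_kU^{[k]}$ are called *singular*.

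**Lemma 2.1.** *$U^{[k]}$ is invariant under $T_{ij}$ for $i,j\le k$ and for $i,j>k$. On singular vectors the $t_i(u)$ commute and $Q=t_1\cdots t_n$. If $\xi$ is singular, the products of Lemma 1.3 involving only $\mathcal C_{ij}$ with $i\ge j$ suffice to span $\mathcal A_M\xi$.*

*Proof.* Apply (1.3) to $S_{ab}S_{ij}$. The second inclusion gives invariance for $i,j\le k$, and the first gives it for $i,j>k$. By (1.2), $[S_{ii},S_{jj}]\subset S_{ji}S_{ij}$, which kills singular vectors when $i<j$.

By induction on $k$, the space $\mathcal R_{k-1}\cdots\mathcal R_1\xi$ is obtained from $\xi$ using only $\mathcal C_{ij}$ with $j\le i<k$. It therefore lies in $U^{[k]}$, and the factors $\mathcal C_{kj}$ with $j>k$ can be omitted from $\mathcal R_k$. This proves the last claim.

Apply that claim to $\mathcal A_M/\mathcal I$, where the left ideal $\mathcal I$ is generated by the $S_{ij}$ with $i<j$. It shows that elements of positive height lie in $\mathcal I$, so they kill singular vectors. Lemma 1.1(c) now gives $\hat A_k(u)\xi=T_{kk}(u)\hat A_{k-1}(u\omega^{-1})\xi$, and the formula for $Q$ follows. ∎

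The next lemma is the counterpart of the classification of diagonal representations in [3].

**Lemma 2.2.** *Let $\mathcal D\in\Omega_M$ be diagonal. The irreducible representations over $\mathcal D$ correspond bijectively to the tuples $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ with $\Lambda_i$ a lift of $\mathcal D_{ii}(v)/\mathcal D_{ii}(0)$. The representation $L(\Lambda)$ is graded by height. Its top component is a line on which $t_i=\Lambda_i$.*

*Proof.* Let $\mathcal O$ be the coordinate ring of the variety of all tuples $\Lambda$ with $\deg\Lambda_i=M$ and $\Lambda_i(0)=1$. By Lemma 2.1, $U=\mathcal A_M/\mathcal I$ has no positive heights, and its height 0 part is a cyclic $\mathcal O$-module $\mathcal O/\mathfrak a$.

Let $\Lambda$ be a zero of $\mathfrak a$, with maximal ideal $\mathfrak m$. By Lemma 2.1, the submodule generated by $\mathfrak m/\mathfrak a$ has height 0 part $\mathfrak m/\mathfrak a$. The quotient of $U$ by it is generated by its one-dimensional top, so it has a unique graded simple quotient $L(\Lambda)$. The central elements $\langle T_{ij}\rangle$ with $i\ne j$ have nonzero height, so they vanish on $L(\Lambda)$. Thus $L(\Lambda)$ lies over the diagonal matrix determined by $\Lambda$.

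The algebra $\mathcal A(\mathcal D)$ is finite-dimensional and graded. Hence its graded simple modules are simple, and every simple module has a grading, unique up to a shift [15]. The top component of a simple module consists of singular vectors and contains a common eigenvector of the $t_i$. So the module is $L(\Lambda)$ for a unique zero $\Lambda$ of $\mathfrak a$.

If $|\mathcal D|$ is squarefree, there are $N^{nM}$ simple modules by Lemma 1.4, and exactly $N^{nM}$ tuples of lifts. All these tuples are therefore zeros of $\mathfrak a$. As $\mathcal D$ varies they form a dense set, so $\mathfrak a=0$. ∎

Tuples of polynomials with constant term 1 will be multiplied componentwise. Write $|\mathbf P|=\langle P_1\cdots P_n\rangle$. If $|\Lambda|$ and $|\Lambda'|$ are coprime, then
$$L(\Lambda)\otimes L(\Lambda')\cong L(\Lambda\Lambda').\tag{2.1}$$
Indeed, the left side is irreducible by Lemma 1.5, and $t_i=\Lambda_i\Lambda_i'$ on its top component.

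**Definition 2.1.** A *complement* of a tuple $\mathbf P$ is a tuple $\mathbf E$ such that all $P_iE_i$ have the same degree $m\ge1$, and $|\mathbf E|$ is squarefree and prime to $|\mathbf P|$. Put $\rho(\mathbf P)=\dim L(\mathbf{PE})/D_m$.

**Lemma 2.3.** *$\rho(\mathbf P)$ does not depend on $\mathbf E$, and $\rho(\mathbf P)=\prod_a\rho(\mathbf P^a)$.*

*Proof.* Passing through a third complement, it is enough to compare $\mathbf E$ and $\mathbf E'$ with $|\mathbf E|,|\mathbf E'|$ coprime. They have a common complement $\mathbf F$ with $|\mathbf F|$ prime to $|\mathbf P|$. By (2.1),
$$L(\mathbf{PE})\otimes L(\mathbf E'\mathbf F)\cong L(\mathbf{PE}')\otimes L(\mathbf{EF}).$$
The dimensions of the second factors are given by Lemma 1.4, and $D_{m+m'}=D_mD_{m'}$. This proves independence. The product formula follows from (2.1) on choosing generic complements of the $\mathbf P^a$. ∎

## 3. The Proof of Theorem 1. General case

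Let $\mathcal T\in\Omega_M$ and $d=|\mathcal T|$. Choose polynomials $e_i$ with $e_i(0)=1$ such that all $d_ie_i$ have the same degree and $e=e_1\cdots e_n$ is squarefree and prime to $d$. Let $\mathcal D$ be the normalization of $\operatorname{diag}(d_1e_1,\dots,d_ne_n)$.

**Lemma 3.1.** *There are normalized admissible $\mathcal F,\mathcal G,\mathcal H$ of positive degrees such that*
$$\mathcal{FTG}=\mathcal{DH},\qquad|\mathcal F|=f,\quad|\mathcal G|=eg,\quad|\mathcal H|=fg,$$
*where $efg$ is squarefree and prime to $d$.*

*Proof.* Put $\Gamma=\mathbb C[v]^n$. Choose $U\in GL_n(\mathbb C[v])$ with $U\mathcal T\Gamma=\operatorname{diag}(d_i)\Gamma$.

Consider the affine space of matrices $\mathcal F$ of a large fixed degree with $\mathcal F^0=\mathcal F^\infty=I$ and $\mathcal F\equiv U \pmod{de}$. They are normalized, and invertible at the zeros of $vde$. At any other point $v_0$ the value and first derivative of $\mathcal F$ are arbitrary, so a multiple zero of $\det\mathcal F$ at $v_0$ is a condition of codimension 2. Since $v_0$ has one parameter, $f=|\mathcal F|$ is squarefree for generic $\mathcal F$. Fix such an $\mathcal F$.

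Write $\mathcal F=(I+dY)U$ with $Y$ polynomial. Localized at a zero of $d$, the matrix $I+dY$ is invertible and preserves every submodule containing $d\Gamma$. Hence $\mathcal{FT}\Gamma$ and $\mathcal D\Gamma$ coincide locally there. At any other point at least one of them is locally the whole of $\Gamma$. Therefore
$$\mathcal{FT}\Gamma\cap\mathcal D\Gamma=\mathcal S_1\Gamma,$$
where $\det\mathcal S_1$ is proportional to $def$.

Choose the columns of $\mathcal S_1$ with the least possible sum of degrees. Their leading coefficients are then independent, since a dependence would allow one degree to be lowered. Multiply the columns by generic scalar polynomials to make their degrees equal. The resulting matrix $\mathcal S_2$ has invertible extreme coefficients $\mathcal S_2^0$ and $\mathcal S_2^\infty$. Put
$$\mathcal S=\mathcal S_2\cdot\bigl((\mathcal S_2^0)^{-1}b_--v\,(\mathcal S_2^\infty)^{-1}b_+\bigr),$$
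with $b_-$ and $b_+$ generic lower and upper triangular matrices.

This matrix is admissible. The products $b_-b_+^{-1}$ are dense in $GL_n$, so the zeros of the determinant of the last factor are generic. Normalize $\mathcal S$ by a diagonal matrix on the right. Then $|\mathcal S|=defg$ with $g$ as required.

The matrices $\mathcal G=(\mathcal{FT})^{-1}\mathcal S$ and $\mathcal H=\mathcal D^{-1}\mathcal S$ are polynomial by construction. Their behaviour at $0$ and $\infty$ shows that they are admissible and normalized. ∎

*Proof of Theorem 1, part 1.* By Lemma 1.5,
$$\mathcal A(\mathcal F)\otimes\mathcal A(\mathcal T)\otimes\mathcal A(\mathcal G)\cong\mathcal A(\mathcal S)\cong\mathcal A(\mathcal D)\otimes\mathcal A(\mathcal H).$$
Fix lifts $F,G,E_i$ of $f,g,e_i$, and put $E=E_1\cdots E_n$. Consider the irreducible representations over $\mathcal S$ on which $Q$ is divisible by $EFG$.

By Lemma 1.4, the first isomorphism puts them in bijection with the irreducible representations over $\mathcal T$. By Lemmas 1.4 and 2.2, the second puts them in bijection with the tuples $\Lambda$ such that $\langle\Lambda_i\rangle=d_ie_i$ and $E\mid\Lambda_1\cdots\Lambda_n$. These are exactly the tuples $\mathbf{PE}$ with $\langle P_i\rangle=d_i$. So the formula
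$$W(\mathcal F,F)\otimes V(\mathcal T,\mathbf P)\otimes W(\mathcal G,EG)\cong L(\mathbf{PE})\otimes W(\mathcal H,FG)\tag{3.1}$$
defines the required bijection. Comparing $Q$ on the two sides gives $Q=P_1\cdots P_n$ on $V(\mathcal T,\mathbf P)$. ∎

Part 2 is proved in section 6. Taking dimensions in (3.1) gives $\dim V(\mathcal T,\mathbf P)=D_M\,\rho(\mathbf P)$. With Lemma 2.3 this is the first formula of Theorem 4.

## 4. Maximal dimension and tensor products

Call $\mathcal T$ *regular* if $d_2=1$, that is, if its corank never exceeds 1. Evaluation at $v_0\neq0$ maps $\mathcal L_M$ onto all matrices, and matrices of corank at least 2 have codimension 4. So the irregular $\mathcal T$ have codimension at least 3 in $\Omega_M$.

The scheme $X_M$ is finite and flat over $\Omega_M$, and étale where $|\mathcal T|$ is squarefree. Hence it is Cohen–Macaulay and reduced, and the points with squarefree $|\mathcal T|$ are dense in it.

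**Lemma 4.1.** *A point $x$ satisfying condition* (a) *is a smooth point of $X_M$. At every smooth point, $\mathcal A_x$ is a matrix algebra of size $D_M$.*

*Proof.* Put $d=|\mathcal T|$ and $m_a=\operatorname{ord}_ad$. The equation $\langle Q\rangle-|\mathcal T|=0$ takes values in the polynomials of degree at most $nM$ without constant term. Identify this space with
$$\mathbb C[v]/(d)=\bigoplus_a\mathbb C[v]/(v-a)^{m_a}.$$
We show that the image of the differential contains every summand.

Constant diagonal factors do not affect $|\mathcal T|$, so we may vary $\mathcal T$ by any $Y\in\mathcal L_M$. Modulo $d$, the variation of $|\mathcal T|$ is a nonzero multiple of $\operatorname{tr}(\operatorname{adj}\mathcal T\cdot Y)$. This vanishes modulo $d$ when $Y=\mathcal TZ$ with $Z$ polynomial.

Every matrix polynomial is congruent to an element of $\mathcal L_M$ modulo such products. To see this, take the remainder of degree less than $M$, and correct its constant term by $\mathcal TZ$ with $Z$ constant and upper triangular. So the image contains the ideal generated by the entries of $\operatorname{adj}\mathcal T$. This ideal contains the summand at $a$ if $\mathcal T(a)$ has corank 1.

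If instead $Q=(1-u/\alpha)^{m_a}Q'$ with $\alpha^N=a$, vary the first factor. The map $u\mapsto u^N$ is a local isomorphism at $\alpha$, so averaging is a local isomorphism at $(1-u/\alpha)^{m_a}$. These variations, multiplied by $\langle Q'\rangle$, fill the summand at $a$. Smoothness follows.

The second claim uses the argument of [5]. By Lemma 1.4, $\mathcal A_M$ is a maximal Cohen–Macaulay module over $\mathbb C[X_M]$. On the smooth locus it is therefore locally free, and its rank is $D_M^2$.

If $\mathcal T$ is regular, then $x$ is smooth and all modules over $x$ have dimension divisible by $D_M$, by Theorem 1. So $\mathcal A_x$ is a matrix algebra. On the smooth locus, the determinant of the natural map
$$\mathcal A_x\otimes\mathcal A_x^{\rm op}\to\operatorname{End}\mathcal A_x$$
thus vanishes at most in codimension 3, hence nowhere. So $\mathcal A_x$ is a matrix algebra at every smooth point. ∎

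In particular $X_M$ is smooth in codimension 1, hence normal. We now use traces, in the spirit of [16].

**Lemma 4.2.** *There is a $\mathbb C[X_M]$-linear map $\tau:\mathcal A_M\to\mathbb C[X_M]$ which is the matrix trace at smooth points. For every $x$ there is an $\mathcal A_x$-module $U_x$ of dimension $D_M$ with trace $\tau_x$. Every irreducible $\mathcal A_x$-module is a composition factor of any such module.*

*Proof.* The reduced trace is regular on the smooth locus and extends by normality.

Take an arc $\mathbb C[X_M]\to\mathbb C[[s]]$ centred at $x$ whose generic point lies in the smooth locus. After replacing $s$ by a root of it, $\mathcal A_M\otimes_{\mathbb C[X_M]}\mathbb C((s))$ is a matrix algebra. Since $\mathcal A_M$ is finite over $\mathbb C[X_M]$, it preserves a $\mathbb C[[s]]$-lattice in the standard module. Reducing this lattice modulo $s$ gives $U_x$.

Each $y\in\mathcal A_M$ satisfies the Cayley–Hamilton identity of degree $D_M$ with coefficients expressed through the $\tau(y^k)$. This holds over all $\mathcal T$ with squarefree $|\mathcal T|$, and hence identically by freeness. If $y$ annihilates $U_x$, then $\tau_x(y^k)=0$ for $k\ge1$, so $y$ is nilpotent in $\mathcal A_x$. The annihilator of $U_x$ is therefore a nil ideal and lies in the radical. This gives the last claim. ∎

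*Proof of Theorem 2.* Lemma 4.2 gives the bound on dimensions and the implication (c)⇒(b). Lemma 4.1 gives (a)⇒(c).

By Theorem 1, an irreducible representation over $x$ is specified by an $n\times N$ table for each zero $a$. Its entries are the multiplicities of the $N$-th roots of $a$ in the $P_i$. Its row sums are the $\operatorname{ord}_ad_i$, and its column sums are the multiplicities in $Q$.

If (a) fails at $a$, such a table has at least two nonzero rows and two nonzero columns. It then has two positive entries in different rows and different columns. Decrease both by 1 and increase the other two corners of their rectangle by 1. This gives a second table with the same sums, so (b) fails. ∎

*Proof of Theorem 3.* The condition in part 1 is necessary by Lemma 1.1(a). Conversely, given the factorization of $\mathcal T$, write $Q=Q_1\cdots Q_r$ with $Q_k$ a lift of $|\mathcal T_k|$. Put $x_k=(\mathcal T_k,Q_k)$ and $x=(\mathcal T,Q)$. For $y\in\mathcal A_M$ and the iterated coproduct $\Delta$,
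$$(\tau_{x_1}\otimes\dots\otimes\tau_{x_r})(\Delta y)=\tau_x(y).$$
Indeed, both sides are regular on $\prod_kX_{M_k}$, and by Lemma 1.5 they agree on the dense set where $|\mathcal T_1\cdots\mathcal T_r|$ is squarefree.

By Lemma 4.2, $V$ occurs in $U_{x_1}\otimes\dots\otimes U_{x_r}$, hence in a tensor product of composition factors of the $U_{x_k}$. This proves part 1. Part 2 follows by comparing dimensions in the first case, and from Lemma 1.5 in the second. In part 3 the product has dimension $D_M$, so Theorem 2 applies. ∎

*Example.* Let $n=M=2$ and
$$\mathcal T=\begin{pmatrix}(1-v)^2&v\\0&(1-v)^2\end{pmatrix}.$$
Here $d_1=(1-v)^4$ and $d_2=1$. So there are $\binom{N+3}4$ irreducible representations over $\mathcal T$, all of dimension $N^2$. None is a subquotient of a product of two $L$-operators. Indeed, a left factor $\mathcal T_1\in\Omega_1$ would satisfy $\mathcal T_1\Gamma\supset\mathcal T\Gamma+(1-v)^2\Gamma\ni(1,0)^t$, whereas $\mathcal T_1\Gamma$ contains no nonzero constant vector.

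## 5. Reduction to one $L$-operator

The following lemma is an analogue of the reduction to a Levi subalgebra in [4].

**Lemma 5.1.** *Let $\Lambda_1,\dots,\Lambda_n,E$ have degree $M$ and constant term 1. If $\langle E\rangle$ is squarefree and prime to $|\Lambda|$, then*
$$\dim L(\Lambda_1,\dots,\Lambda_n,E)=N^{nM}\dim L(\Lambda).$$

*Proof.* Write $\mathcal A=\mathcal A_M$, and let $\mathcal A^+$ be the same algebra for size $n+1$. With our extension of $\epsilon$, the upper left block is normalized, so it defines a homomorphism $\mathcal A\to\mathcal A^+$. Grade $\mathcal A^+$ by *level*: for $j\le n$, $T_{j,n+1}$ has level 1 and $T_{n+1,j}$ has level $-1$. The other entries have level 0.

Put $r=N^{nM}$. By Lemma 1.3 there are monomials $x_1,\dots,x_r$ spanning $\mathcal C_{n+1,1}\cdots\mathcal C_{n+1,n}$ over the averages. Likewise there are monomials $y_1,\dots,y_r$ spanning $\mathcal C_{1,n+1}\cdots\mathcal C_{n,n+1}$. By (1.3), the latter product is the whole algebra generated by the entries of level 1.

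For an $\mathcal A^+$-module $U$, Lemma 2.1 and (1.2) show that $\mathcal A$ and $t_{n+1}$ preserve $U^{[n]}$ and commute with each other there. If $V'\subset U^{[n]}$ is invariant under both, Lemma 1.3 gives
$$\mathcal A^+V'=\mathcal C_{n+1,1}\cdots\mathcal C_{n+1,n}V'.\tag{5.1}$$

Let $\mathcal J$ be the left ideal generated by the coefficients of the entries of level 1 and of $t_{n+1}-E$. By (5.1), the level 0 part of $\mathcal A^+/\mathcal J$ is the image of $\mathcal A$. If $y_\alpha x_\beta$ has level 0, choose $g_{\alpha\beta}\in\mathcal A$ congruent to it modulo $\mathcal J$. Otherwise put $g_{\alpha\beta}=0$. This defines an $r\times r$ matrix $g$ over $\mathcal A$.

Let $\mathcal T\in\Omega_M$ with $|\mathcal T|$ prime to $\langle E\rangle$, and let $\mathcal T^+$ be the normalization of $\mathcal T\oplus\langle E\rangle$. Let $V^+$ be an irreducible representation over $\mathcal T^+$ whose quantum determinant $Q^+$ is divisible by $E$. It can be graded by level, with top component $V$ at level 0.

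Apply (5.1) to an irreducible $\mathcal A$-submodule of a common eigenspace of $t_{n+1}$ in any homogeneous component of $(V^+)^{[n]}$. This shows that $(V^+)^{[n]}=V$, that $V$ is irreducible over $\mathcal A(\mathcal T)$, and that $t_{n+1}$ is scalar on $V$. Lemma 1.1(c) gives $Q^+=t_{n+1}Q$ on $V$, so $t_{n+1}=E$. Thus $\mathcal JV=0$.

Consider the maps
$$V^r\to V^+,\quad(\xi_\beta)\mapsto\sum_\beta x_\beta\xi_\beta,\qquad\qquad V^+\to V^r,\quad\eta\mapsto\bigl((y_\alpha\eta)_0\bigr),$$
where the subscript 0 denotes the component of level 0. The first map is surjective by (5.1). The second is injective, because entries of level 1 raise any nonzero homogeneous vector to a nonzero vector of $(V^+)^{[n]}=V$. Their composition is $g$. Hence
$$\dim V^+=\operatorname{rank}\bigl(g|_{V^r}\bigr).\tag{5.2}$$

Suppose $\mathcal T$ is regular. Then so is $\mathcal T^+$. By Theorem 2, every irreducible $V$ over $\mathcal T$ is determined by its $Q$, and so it is the top of the representation $V^+$ with $Q^+=EQ$. The same theorem gives $\dim V^+=r\dim V$. By (5.2), $g$ is invertible on $V^r$ for every such $V$, hence on $\mathcal A(\mathcal T)^r$.

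By Lemma 1.4, the determinant of $g$ on $\mathcal A(\mathcal T)^r$ is a regular function of $\mathcal T$. On the open set where $|\mathcal T|$ is prime to $\langle E\rangle$, it vanishes at most in codimension 3, hence nowhere. So $\dim V^+=r\dim V$ on the whole of this set. Finally take $V^+=L(\Lambda_1,\dots,\Lambda_n,E)$. Its singular vector lies in $V$, so $V=L(\Lambda)$. ∎

*Proof of Theorem 4.* The first formula was proved in section 3. If $\mathbf E$ is a complement of $\mathbf P$, then $(\mathbf E,E)$ is a complement of $(\mathbf P,1)$ for generic $E$ of the right degree. Lemma 5.1 gives $\rho(\mathbf P,1)=\rho(\mathbf P)$. The last formula follows because
$$\tfrac12nM(nM-1)-\tfrac12n(n-1)M=\tfrac12n^2M(M-1).\qquad∎$$

## 6. Quantum minors and dimensions

We use the separated variables of [1], but only at those zeros where they are available.

**Lemma 6.1.** *Let $\mathcal X\in\Omega_m$. For $k<n$ let $Z_k$ be a set of simple zeros of $A_k^{\mathcal X}$ at which $B_k^{\mathcal X}\ne0$. Then the dimension of any finite-dimensional module $U$ over $\mathcal X$ is divisible by $N^{\sum_k\#Z_k}$.*

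*Proof.* Consider a common generalized eigenspace of all the $A_k(u)$. The eigenvalue of $A_k(u)$ on it has average proportional to $A_k^{\mathcal X}$. So for $\zeta\in Z_k$, exactly one of the $N$ operators $A_k(\alpha)$ with $\alpha^N=\zeta$ is not invertible there. Their product is zero, so that operator vanishes there. Hence
$$U=\bigoplus_{\boldsymbol\alpha}U[\boldsymbol\alpha],\qquad U[\boldsymbol\alpha]=\bigcap_{k}\bigcap_{\zeta\in Z_k}\ker A_k(\alpha_{k\zeta}),$$
where $\boldsymbol\alpha$ runs over all choices of roots $\alpha_{k\zeta}^N=\zeta$.

Let $\alpha=\alpha_{k\zeta}$. The operator $B_k(\alpha)$ is invertible, since $\langle B_k\rangle(\zeta)$ is a nonzero scalar. For $\xi\in U[\boldsymbol\alpha]$, Lemma 1.1(d) gives
$$(u-\alpha)A_k(u)B_k(\alpha)\xi=(u-\alpha\omega)B_k(\alpha)A_k(u)\xi .$$
Also $B_k(\alpha)$ commutes with the other $A_j$. So it embeds $U[\boldsymbol\alpha]$ into the summand in which $\alpha_{k\zeta}$ alone is multiplied by $\omega$. All summands therefore have the same dimension. ∎

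*Proof of Theorem 1, part 2.* Take generic $\mathcal F,\mathcal G\in\mathcal L_2$ and put $\mathcal X=\mathcal{FTG}$. The minor $A_k^{\mathcal X}$ has degree $k(M+4)$ and does not vanish at 0. It is divisible by $\gamma_k=d_{n-k+1}\cdots d_n$, the greatest common divisor of the $k\times k$ minors of $\mathcal T$.

At a zero $a$ of $|\mathcal T|$, the quotient $A_k^{\mathcal X}/\gamma_k$ is generically nonzero. To see this, take for $\mathcal F(a),\mathcal G(a)$ permutation matrices that move a minor of least order at $a$ to the upper left corner.

Now fix $v_0\neq0$ with $\mathcal T(v_0)$ invertible. The condition that both $\mathcal F(v_0)$ and $\mathcal G(v_0)$ are singular has codimension 2. Outside it, the map
$$(\mathcal F,\mathcal G)\mapsto\bigl(\mathcal X(v_0),\mathcal X'(v_0)\bigr)$$
is a submersion. On its target, $A_k^{\mathcal X}(v_0)$ is an irreducible polynomial dividing neither $(A_k^{\mathcal X})'(v_0)$ nor $B_k^{\mathcal X}(v_0)$. So a multiple zero of $A_k^{\mathcal X}$ at $v_0$, or a zero shared with $B_k^{\mathcal X}$, has codimension 2. For generic $\mathcal F,\mathcal G$ neither occurs at any such $v_0$.

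Normalize $\mathcal F$ on the left and $\mathcal G$ on the right; this only rescales the minors of $\mathcal X$. Lemma 6.1 now applies with $\#Z_k=k(M+4)-\deg\gamma_k$.

By Lemma 1.2 there are modules $W,W'$ over $\mathcal F,\mathcal G$, each of dimension $N^{n(n-1)}$. For a finite-dimensional module $V$ over $\mathcal T$, apply Lemma 6.1 to $W\otimes V\otimes W'$ and cancel $N^{2n(n-1)}$. Then $\dim V$ is divisible by $N$ to the power
$$\sum_{k<n}(kM-\deg\gamma_k)=\delta(\mathcal T).\qquad∎$$

*Proof of Lemma 1.4.* By Lemma 1.3 there is a surjection $\mathbb C[\Omega_M]^{N^{n^2M}}\to\mathcal A_M$. So the support of $\mathcal A_M$ in $X_M$ is closed. It is dense by Lemma 1.2 and the flatness of $X_M$ over $\Omega_M$. Hence there is an irreducible representation over every point of $X_M$.

If $|\mathcal T|$ is squarefree, it has $N^{nM}$ lifts. The corresponding representations have dimension at least $D_M$, by the divisibility just proved. Since
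$$N^{nM}D_M^2=N^{n^2M}\ge\dim\mathcal A(\mathcal T),$$
equality holds and $\mathcal A(\mathcal T)$ has the stated form. The surjection above is thus bijective on a dense set of fibres, so its kernel is zero. ∎

## 7. Comultiplication for coprime matrices

**Lemma 7.1.** *Let $U$ be a finite-dimensional module over $\mathcal T$, and let $\varphi(u)$ be the determinant of $T(u)$ on $\mathbb C^n\otimes U$. Then $\langle\varphi\rangle=(\det\mathcal T)^{\dim U}$.*

*Proof.* Let $\varphi_k$ be the determinant of $T^{(k)}(u)$ on $\mathbb C^k\otimes U$, and $a_k$ that of $\hat A_k(u)$ on $U$. Both are nonzero at $u=0$.

By Lemma 1.1(c), the last diagonal block of $T^{(k)}(u)^{-1}$ is $\hat A_{k-1}(u\omega^{-1})\hat A_k(u)^{-1}$. Jacobi's formula for minors of an inverse matrix gives
$$\frac{\varphi_{k-1}(u)}{\varphi_k(u)}=\frac{a_{k-1}(u\omega^{-1})}{a_k(u)},\qquad\varphi_0=a_0=1 .$$
Averaging removes the shift, so $\langle\varphi_k\rangle=\langle a_k\rangle$ by induction. Now use Lemma 1.1(b) with $k=n$. ∎

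*Proof of Lemma 1.5.* Put $\mathcal B=\mathcal A(\mathcal T_1)\otimes\mathcal A(\mathcal T_2)$, and let $\mathcal B_0$ be the image of $\mathcal A(\mathcal T_1\mathcal T_2)$. By Lemma 1.4 the source and target have equal dimensions, so it suffices to prove $\mathcal B_0=\mathcal B$.

Let $T'(u),T''(u)$ be the monodromy matrices of the two factors, and let $m=\deg T'$. The product $T=T'T''$ has coefficients in $\mathcal B_0$. Consider the natural map of finite-dimensional $\mathbb C[u]$-modules
$$\psi:\ \mathcal B_0[u]^n/\,T\,\mathcal B_0[u]^n\longrightarrow\mathcal B[u]^n/\,T'\,\mathcal B[u]^n .$$

By Lemma 7.1 for $U=\mathcal B$, the target is supported on $\sigma=\{u:\det\mathcal T_1(u^N)=0\}$. By the same lemma for $U=\mathcal B_0$, and by coprimality, the part of the source supported on $\sigma$ has dimension $nm\dim\mathcal B_0$. So the image of $\psi$ has at most this dimension.

The leading coefficient of $T'$ is invertible, so $\psi$ is injective on the columns of degree less than $m$. These form a space of dimension $nm\dim\mathcal B_0$, and therefore span the image.

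It follows that some matrix $(-u)^mI+(\text{lower terms})$ over $\mathcal B_0$ has the form $T'(u)Y(u)$. Comparing degrees gives $Y=(T'^\infty)^{-1}$. Thus $T'(u)(T'^\infty)^{-1}$ has coefficients in $\mathcal B_0$.

Write $T'^0=n_-\operatorname{diag}(T'^0_{ii})$ and $T'^\infty=n_+\operatorname{diag}(T'^\infty_{ii})$, with $n_-$ lower and $n_+$ upper unitriangular. Setting $u=0$, we see that
$$n_-\operatorname{diag}(K_i'^{-1})\,n_+^{-1}$$
has entries in $\mathcal B_0$. An element of $\mathcal B_0$ that is invertible in $\mathcal B$ is invertible in $\mathcal B_0$, because the dimension is finite. Gaussian elimination therefore shows that the $K_i'$ and the entries of $n_+$ lie in $\mathcal B_0$.

By normalization, the $T'^\infty_{ii}$ are monomials in the $K_l'^{\pm1}$. Hence $T'^\infty$ and $T'(u)$ have coefficients in $\mathcal B_0$. So does $T''=T'^{-1}T$, computed as a power series in $u$. ∎

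## 8. Monodromy matrices and the quantum loop algebra

Consider the algebra generated by the coefficients of a matrix series $T^+(u)$ in $u$ and a matrix series $T^-(u)$ in $u^{-1}$. The matrix $T^+(0)$ is lower triangular and $T^-(\infty)$ is upper triangular, both with invertible diagonal. Relation (1.1) is imposed for all four choices of signs. This is the $R$-matrix form of the quantum loop algebra of $gl(n)$. The customary condition $T^+_{ii}(0)T^-_{ii}(\infty)=1$ for the symmetric $R$-matrix defines a quotient of it.

The following lemma is related to the rationality results of [3]. It shows that Theorem 1 accounts for all finite-dimensional irreducible representations of this algebra.

**Lemma 8.1.** *In a finite-dimensional irreducible representation $V$,*
$$T^+(u)=f^+(u)\,T(u),\qquad T^-(u)=f^-(u)\,(-u)^{-M}T(u).$$
*Here $f^\pm$ are invertible scalar series in $u^{\pm1}$, and $T(u)$ is an admissible polynomial solution of* (1.1), *of degree $M\ge0$, which acts irreducibly.*

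*Proof.* Consider the equations
$$R(u/w)\,Z_1\,T_2^\pm(w)=T_2^\pm(w)\,Z_1\,R(u/w)$$
for $Z\in\operatorname{End}(\mathbb C^n\otimes V)$. Taken coefficientwise in $w$, they form a linear system over $\mathbb C[u]$. Both $T^+(u)$ and $T^-(u)$ solve it.

Let $Z$ be a solution over $\mathbb C((u))$ and put $Y=T^+(u)^{-1}Z$. Expanding in powers of $u$, we have
$$T_2^\pm(w)^{-1}Y_1T_2^\pm(w)=R(u/w)^{-1}Y_1R(u/w).\tag{8.1}$$
For the sign $+$, the left side has no negative powers of $w$ and the right side has no positive ones. So the right side equals $R(0)^{-1}Y_1R(0)$.

Since $R$ is linear in its argument, $Y_1$ commutes with $R(x)R(0)^{-1}$ for every $x$. At $x=1$ the matrix $R$ is a nonzero multiple of the permutation, so
$$R(0)Y_2=Y_1R(0).$$
The entry in row $(i,i)$ and column $(i,b)$ gives $Y_{ib}=0$ for $b\ne i$. The entry in row and column $(i,j)$ gives $Y_{ii}=Y_{jj}$. Thus $Y=I\otimes y(u)$, and $y(u)$ is scalar by (8.1) and Schur's lemma.

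The solution space is therefore one-dimensional over $\mathbb C(u)$ and over each extension of this field. Let $T(u)$ be a polynomial solution whose scalar entries have no common factor, and let $M$ be its degree. Both $T^\pm$ are scalar multiples of $T$. The extreme coefficients of $T$ are nonzero, so they are proportional to $T^+(0)$ and $T^-(\infty)$. All the claims follow. ∎

Conversely, any such $f^\pm$ and $T(u)$ define an irreducible representation. For $M=0$ it is one-dimensional. For $M\ge1$, the matrix $T(u)$ is a constant diagonal multiple of the monodromy matrix of some $V(\mathcal T,\mathbf P)$.
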